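\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\av}{\operatorname{av}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\polishL}{{\fontencoding{T1}\selectfont\symbol{138}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older regularity from an interior estimate]{H\"older regularity for Schr\"odinger operators\\ from an interior estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\L=-\Delta+V$, with $V\geq0$ in a reverse H\"older class, Ma, Stinga, Torrea and Zhang characterized the $\L$--H\"older spaces by fractional derivatives of the Poisson semigroup and by Carleson measures. They deduced estimates for fractional powers and multipliers of $\L$. We give a short proof of both theorems. It rests on one elementary interior estimate for $\L$--harmonic functions. Hardy spaces, duality and heat kernel bounds with decay in the critical radius are not needed.
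\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a function on $\Real^n$ can be read from its harmonic extension $u$ to the upper half-space. If $f$ is bounded and $0<\alpha<1$, then $f$ is $\alpha$--H\"older continuous exactly when $|\partial_tu(x,t)|\leq Ct^{\alpha-1}$. This goes back to Hardy and Littlewood, see \cite[Chapter~V]{SteinSingular}. There is a local reason why a derivative in $t$ controls increments in $x$: the function $\partial_tu$ is harmonic, so a bound for it on a ball gives a bound for its gradient at the center. The purpose of this note is to show that the same reason accounts for the corresponding theory of Schr\"odinger operators.

Let $\L=-\Delta+V$ in $\Real^n$, $n\geq3$. We write $\av_E$ for the mean value over a set $E$. The potential $V\in L^q_{\mathrm{loc}}(\Real^n)$ is always nonnegative and not identically zero, the exponent satisfies $q>n$, and
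\begin{equation}\label{RH}
\left(\av_BV^q\right)^{1/q}\leq C\av_BV\quad\hbox{for every ball }B\subset\Real^n.
\end{equation}
The critical radius of Z. Shen \cite{Shen} is
$$\rho(x)=\sup\{r>0:\psi(x,r)\leq1\},\quad\hbox{where}\quad\psi(x,r)=\frac1{r^{n-2}}\int_{B(x,r)}V(y)\,dy.$$

\begin{defn}[See \cite{BHS,MSTZ}]
For $0<\alpha<1$, the space $C^{0,\alpha}_\L$ consists of the functions $f$ with
$$\norm{f}_{C^{0,\alpha}_\L}:=\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}+\sup_x\frac{|f(x)|}{\rho(x)^\alpha}<\infty.$$
\end{defn}

Let $\P_t=e^{-t\sqrt\L}$. As in \cite{MSTZ}, the fractional powers of order $0<\sigma<1$ act on these spaces by
\begin{equation}\label{powers}
\L^{-\sigma/2}f=\frac1{\Gamma(\sigma)}\int_0^\infty\P_sf\,\frac{ds}{s^{1-\sigma}},\qquad
\L^{\sigma/2}f=\frac1{\Gamma(-\sigma)}\int_0^\infty(\P_sf-f)\,\frac{ds}{s^{1+\sigma}}.
\end{equation}
For $a\in L^\infty(0,\infty)$, the multiplier of Laplace transform type $m(\lambda)=\lambda^{1/2}\int_0^\infty e^{-s\lambda^{1/2}}a(s)\,ds$ acts by
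\begin{equation}\label{multiplier}
m(\L)f=-\int_0^\infty\partial_s\P_sf\,a(s)\,ds.
\end{equation}
We reprove the two main theorems of T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang \cite{MSTZ}. The first one concerns these operators.

\begin{thm}[{\cite[Theorem~1.2]{MSTZ}}]\label{Thm:Operators}
Let $0<\alpha<1$ and $\sigma>0$. The following operators are bounded:
\begin{enumerate}[(a)]
\item $\L^{-\sigma/2}:C^{0,\alpha}_\L\to C^{0,\alpha+\sigma}_\L$, when $\alpha+\sigma<1$;
\item $\L^{\sigma/2}:C^{0,\alpha}_\L\to C^{0,\alpha-\sigma}_\L$, when $\sigma<\alpha$;
\item $m(\L):C^{0,\alpha}_\L\to C^{0,\alpha}_\L$, for every $a\in L^\infty(0,\infty)$.
\end{enumerate}
\end{thm}

The second one involves the derivative of order $\beta>0$ of C. Segovia and R. L. Wheeden \cite{SW},
\begin{equation}\label{frac}
\partial_t^\beta F(x,t)=\frac{e^{-i\pi(\ell-\beta)}}{\Gamma(\ell-\beta)}\int_0^\infty\partial_t^\ell F(x,t+r)\,r^{\ell-\beta-1}\,dr,\qquad\ell=[\beta]+1.
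\end{equation}

\begin{thm}[{\cite[Theorem~1.3]{MSTZ}}]\label{Thm:Characterization}
Let $0<\alpha<1$ and $\beta>\alpha$. Suppose that $(1+|x|)^{-(n+\alpha+\varepsilon)}f\in L^1(\Real^n)$ for every $\varepsilon>0$. Then these three conditions are equivalent.
\begin{enumerate}[(i)]
\item After a change on a null set, $f\in C^{0,\alpha}_\L$.
\item For some $c_1$ and all $t>0$, $\|t^\beta\partial_t^\beta\P_tf\|_{L^\infty(\Real^n)}\leq c_1t^\alpha$.
\item For some $c_2$ and all balls $B=B(x_0,r)$, with $\widehat B=B\times(0,r]$,
$$\left(\frac1{|B|}\int_{\widehat B}|t^\beta\partial_t^\beta\P_tf(x)|^2\,\frac{dx\,dt}t\right)^{1/2}\leq c_2|B|^{\alpha/n}.$$
\end{enumerate}
The least constants $c_1$ and $c_2$ are both comparable to $\norm f_{C^{0,\alpha}_\L}$.
\end{thm}

Both theorems will come from the next estimate. We call a continuous function $w:\Real^{n+1}_+\to\mathbb C$ \emph{$\L$--harmonic} if $\Delta_{x,t}w=V(x)w$ in the sense of distributions. Put
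$$Q_r(x,t)=B(x,r)\times(t-r,t+r),\qquad w^*(x,t)=\sup_{Q_{t/2}(x,t)}|w|.$$

\begin{prop}[Interior estimate]\label{Prop:interior}
If $w$ is $\L$--harmonic and $|x-y|<t/2$, then
$$|w(x,t)|\leq C\,\frac{\rho(x)}t\,w^*(x,t)\quad\hbox{and}\quad|w(x,t)-w(y,t)|\leq C\,\frac{|x-y|}t\,w^*(x,t).$$
\end{prop}

The two inequalities match the two terms of the norm of $C^{0,\alpha}_\L$. We apply them to $w=\partial_t^\beta\P_tf$, which is $\L$--harmonic for every $\beta>\alpha$. The function $f$ and the three functions in \eqref{powers} and \eqref{multiplier} all have the form $\int_0^\infty w(\cdot,s)b(s)\,ds$, so a single integration in $s$ estimates all four.

Let us compare with earlier proofs. In \cite{MSTZ} the implication \textit{(iii)}$\Rightarrow$\textit{(i)} passes through the Campanato description of $C^{0,\alpha}_\L$ due to B. Bongioanni, E. Harboure and O. Salinas \cite{BHS}, who also treated negative powers. It then uses duality with an atomic Hardy space, a tent space inequality, area function estimates on atoms and a reproducing formula. M. De Le\'on-Contreras and J. L. Torrea \cite{DT} proved \textit{(i)}$\Leftrightarrow$\textit{(ii)} for derivatives of integer order by comparison with the semigroups of the Laplacian. Q. Hong, Y. Xu and G. Hu \cite{HXH} obtained a Carleson characterization through the heat semigroup without duality, combining \cite{DT} with Calder\'on reproducing formulas and almost orthogonality. These two papers cover a wider range of $\alpha$ and $q$. Negative powers and multipliers can also be handled by a $T1$ theorem \cite{T1}. All these approaches depend on refined heat kernel estimates \cite{DGMTZ,DZ,Kurata} and on Shen's comparison of $\rho(x)$ with $\rho(y)$.

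None of those results is used here. Beyond the spectral theorem and basic facts on harmonic functions, we quote three classical tools: Kato's inequality, the $A_p$ property of reverse H\"older weights, and the Feynman--Kac formula with its continuous kernel. The endpoint cases $\alpha=0$ and $\alpha=1$, which are separate theorems in \cite{MSTZ}, are not considered.

The individual ideas have precedents. Interior estimates like Proposition \ref{Prop:interior} originate in \cite{Shen}. Our proof is a variant of arguments of P. Auscher and B. Ben Ali \cite{AB}, who combine subharmonicity with Muckenhoupt weights and obtain decay by iteration; we do without the Fefferman--Phong inequality. The passage from a Carleson condition to a pointwise bound by subharmonicity appears, for first derivatives, in the work of X. T. Duong, L. Yan and C. Zhang \cite{DYZ}, which builds on \cite{FJN}. For \textit{(i)}$\Rightarrow$\textit{(ii)} we split off a constant as in \cite{MSTZ} and use the familiar Feynman--Kac bound for $1-e^{-s\L}1$, which is also central in \cite{Hejna}. Our contribution is the observation that the interior estimate, together with a fractional integration in the variable $t$ alone, does the rest.

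Section \ref{Section:Operators} contains the integration lemma and derives Theorem \ref{Thm:Operators}, which is not used afterwards. Proposition \ref{Prop:interior} is proved in Section \ref{Section:Interior}, independently of the other sections. Section \ref{Section:Poisson} deals with the Poisson semigroup, and Section \ref{Section:Proof} with Theorem \ref{Thm:Characterization}. Constants $c,C$ may depend on $n$, on $q$ and the constant in \eqref{RH}, and on the exponents at hand. Dependence on $f$ is shown by a subscript.

\section{Regularity of fractional powers and multipliers}\label{Section:Operators}

Here is the integrated form of the interior estimate.

\begin{lem}\label{Lem:integration}
Let $\kappa\in\Real$ and let $w$ be $\L$--harmonic with $|w(x,s)|\leq As^\kappa$ on $\Real^{n+1}_+$. Then, for all $x,y\in\Real^n$ and $s>0$,
\begin{equation}\label{min}
|w(x,s)|\leq CAs^\kappa\min\Big\{1,\frac{\rho(x)}s\Big\},\quad
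|w(x,s)-w(y,s)|\leq CAs^\kappa\min\Big\{1,\frac{|x-y|}s\Big\}.
\end{equation}
If $0<\gamma<1$ and $b$ is measurable with $|b(s)|\leq s^{\gamma-\kappa-1}$, then $g(x)=\int_0^\infty w(x,s)b(s)\,ds$ converges absolutely for every $x$, and $\norm g_{C^{0,\gamma}_\L}\leq CA$.
\end{lem}

\begin{proof}
Since $w^*(x,s)\leq CAs^\kappa$, the hypothesis and Proposition \ref{Prop:interior} give \eqref{min}; when $|x-y|\geq s/2$ the hypothesis alone gives the second bound. Now multiply by $|b(s)|$ and use
$$\int_0^\infty s^{\gamma-1}\min\{1,d/s\}\,ds=\frac{d^\gamma}{\gamma(1-\gamma)}$$
with $d=\rho(x)$ and with $d=|x-y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Operators}]
Let $f\in C^{0,\alpha}_\L$ and $w(x,s)=\partial_s\P_sf(x)$. As $|f(x)|\leq C_f(1+|x|)^\alpha$, the results of Sections \ref{Section:Poisson} and \ref{Section:Proof} apply with $\beta=1$. By Lemma \ref{Lem:Poisson}\textit{(a)} and Theorem \ref{Thm:Characterization}, $w$ is $\L$--harmonic and $|w(x,s)|\leq C\norm f_{C^{0,\alpha}_\L}s^{\alpha-1}$. By \eqref{inversion} and \eqref{inversion0},
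$$\P_sf(x)=-\int_s^\infty w(x,r)\,dr,\qquad\P_sf(x)-f(x)=\int_0^sw(x,r)\,dr.$$
Insert these in \eqref{powers}. The double integrals converge absolutely by \eqref{min}, and Fubini's theorem gives
$$\L^{-\theta/2}f(x)=-\frac1{\Gamma(1+\theta)}\int_0^\infty w(x,r)\,r^\theta\,dr,$$
where $\theta=\sigma$ in case \textit{(a)} and $\theta=-\sigma$ in case \textit{(b)}. Both cases follow from Lemma \ref{Lem:integration} with $\kappa=\alpha-1$ and $\gamma=\alpha+\theta$. For \textit{(c)}, apply the lemma to \eqref{multiplier} with $\gamma=\alpha$ and $b$ a multiple of $a$.
\end{proof}

\section{Estimates on $\L$--harmonic functions}\label{Section:Interior}

We begin with the potential. For $0<s\leq r$, H\"older's inequality gives $\av_{B(x,s)}V\leq(r/s)^{n/q}(\av_{B(x,r)}V^q)^{1/q}$. Thus, as in \cite[Lemma~1.2]{Shen}, \eqref{RH} implies
\begin{equation}\label{scaling}
\psi(x,s)\leq C\Big(\frac sr\Big)^{2-n/q}\psi(x,r)\leq C\,\frac sr\,\psi(x,r).
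\end{equation}
In particular the continuous function $\psi(x,\cdot)$ tends to $0$ at the origin and to $\infty$ at infinity. So $0<\rho(x)<\infty$ and $\psi(x,\rho(x))=1$. Taking one of the radii in \eqref{scaling} equal to $\rho(x)$, we get
\begin{equation}\label{psi rho}
\psi(x,r)\leq\frac{Cr}{\rho(x)}\quad\hbox{for }r\leq\rho(x),\qquad\frac r{\rho(x)}\leq C\big(1+\psi(x,r)\big)\quad\hbox{for all }r>0.
\end{equation}

A weight that satisfies a reverse H\"older inequality belongs to the Muckenhoupt class $A_p$ for all large $p$, see \cite[Chapter~V, \S5]{SteinHarmonic}. We fix an integer $p\geq2$ such that
\begin{equation}\label{Ap}
(\av_BV)\big(\av_BV^{-1/(p-1)}\big)^{p-1}\leq C\quad\hbox{for every ball }B.
\end{equation}
In particular $V$ is doubling: $\int_{2B}V\leq C\int_BV$.

Kato's inequality \cite{Kato} states that if $w$ and $\Delta w$ are locally integrable on an open set, then $\Delta|w|\geq\operatorname{Re}\big(\frac{\overline w}{|w|}\Delta w\big)$ there as distributions, the quotient being $0$ where $w=0$. For an $\L$--harmonic function it reads
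\begin{equation}\label{Kato}
\Delta_{x,t}|w|\geq V|w|\geq0.
\end{equation}
Hence $|w|$ is subharmonic, and
\begin{equation}\label{mean}
|w(x,t)|\leq C\av_{Q_r(x,t)}|w|,\qquad0<r<t.
\end{equation}

\begin{proof}[Proof of Proposition \ref{Prop:interior}]
Fix $(x,t)$ and abbreviate $Q_r=Q_r(x,t)$, $\psi(r)=\psi(x,r)$ and $M(r)=\sup_{Q_r}|w|$.

\smallskip
\noindent\textbf{Step 1. Size.} Let $4R\leq t/2$. Test \eqref{Kato} with a nonnegative $\varphi\in C_c^\infty(Q_{4R})$ such that $\varphi=1$ on $Q_{2R}$ and $|\Delta_{x,t}\varphi|\leq CR^{-2}$. This gives
$$R^2\av_{Q_{2R}}(V|w|)\leq CM(4R).$$
Use \eqref{mean} at the points of $Q_R$, then H\"older's inequality and \eqref{Ap}, and finally the last bound:
$$\psi(2R)M(R)^p\leq CR^2(\av_{Q_{2R}}V)\big(\av_{Q_{2R}}|w|\big)^p\leq CR^2\av_{Q_{2R}}(V|w|^p)\leq CM(4R)^p.$$
From now on $r=4^{-p}t/2$. Take $R=4^jr$ with $0\leq j<p$. Since $\psi(r)\leq C\psi(2R)$ by \eqref{scaling}, we have $\psi(r)^{1/p}M(4^jr)\leq CM(4^{j+1}r)$. These $p$ inequalities together give $\psi(r)M(r)\leq CM(t/2)$, and so
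\begin{equation}\label{key}
\big(1+\psi(r)\big)M(r)\leq Cw^*(x,t).
\end{equation}
By \eqref{psi rho}, the first assertion follows.

\smallskip
\noindent\textbf{Step 2. Smoothness.} Let $\Phi(X)=c_n|X|^{1-n}$ be the fundamental solution of the Laplacian in $\Real^{n+1}$, and set $N=\Phi*(Vw\chi_{Q_r})$. Its weak gradient is $(\nabla\Phi)*(Vw\chi_{Q_r})$. At almost every $(z,\tau)\in Q_r$,
$$\frac{|N|}r+|\nabla N|\leq CM(r)\int_{B(x,r)}\int_\Real\frac{V(\xi)\,ds\,d\xi}{(|z-\xi|^2+s^2)^{n/2}}=CM(r)\int_{B(x,r)}\frac{V(\xi)\,d\xi}{|z-\xi|^{n-1}}.$$
Because $q>n$, H\"older's inequality and \eqref{RH} bound the last integral by $Cr^{1-n/q}\norm V_{L^q(B(x,r))}\leq C\psi(r)/r$. Therefore $|N|+r|\nabla N|\leq Cw^*(x,t)$ in $Q_r$, by \eqref{key}.

The function $w-N$ is harmonic in $Q_r$ and bounded by $Cw^*(x,t)$, so its gradient is at most $Cw^*(x,t)/r$ in $Q_{r/2}$. Thus $w$ is Lipschitz in $Q_{r/2}$ with constant $Cw^*(x,t)/t$. This is the second assertion for $|x-y|<r/2$. For $r/2\leq|x-y|<t/2$ it follows from $|w(x,t)-w(y,t)|\leq2w^*(x,t)$.
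\end{proof}

\section{The Poisson semigroup: harmonicity and inversion}\label{Section:Poisson}

Let $h_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/(4s)}$, and let $X_s$ be the Brownian motion with transition density $h_s$. For $0\leq V\in L^q_{\mathrm{loc}}$ with $q>n/2$, the semigroup $\T_s=e^{-s\L}$ has a kernel $k_s(x,y)$ that is continuous in $(s,x,y)$, and the Feynman--Kac formula
$$\T_sf(x)=\int_{\Real^n}k_s(x,y)f(y)\,dy=\mathbb E^x\Big[e^{-\int_0^sV(X_\tau)\,d\tau}f(X_s)\Big]$$
holds for bounded $f$; see \cite{Simon}, in particular \S B.7. Since $0\leq1-e^{-\lambda}\leq\lambda$ for $\lambda\geq0$, it implies
\begin{equation}\label{FK}
0\leq k_s(x,y)\leq h_s(x-y),\qquad0\leq1-\T_s1(x)\leq\int_0^sh_\tau*V(x)\,d\tau.
\end{equation}
By subordination, $\P_t$ is the integral operator with kernel
$$\P_t(x,y)=\int_0^\infty\eta_t(s)k_s(x,y)\,ds,\qquad\eta_t(s)=\frac{t\,e^{-t^2/(4s)}}{2\sqrt\pi\,s^{3/2}}.$$
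Here $\int_0^\infty\eta_t(s)\,ds=1$, and $\int_0^\infty\eta_t(s)h_s\,ds$ is the classical Poisson kernel. The quotient $t^j\partial_t^j\eta_t(s)/\eta_t(s)$ is a polynomial in $t^2/s$. Hence, for each integer $j\geq0$,
\begin{equation}\label{eta}
|\partial_t^j\eta_t(s)|\leq Ct^{-j}\eta_{t/2}(s),\quad\hbox{and so}\quad|\partial_t^j\P_t(x,y)|\leq\frac{Ct^{1-j}}{(t+|x-y|)^{n+1}}.
\end{equation}

\begin{lem}\label{Lem:Poisson}
Let $0<\nu<\min\{1,\beta\}$ and $f\in L^1_\nu:=L^1(\Real^n,(1+|y|)^{-n-\nu}dy)$. Put $u(x,t)=\P_tf(x)$.
\begin{enumerate}[(a)]
\item The function $w=\partial_t^\beta u$ is well defined and $\L$--harmonic.
\item For all $x\in\Real^n$ and $t>0$,
\begin{equation}\label{inversion}
u(x,t)=\frac{e^{-i\pi\beta}}{\Gamma(\beta)}\int_0^\infty w(x,t+s)\,s^{\beta-1}\,ds.
\end{equation}
\item As $t\to0$, $u(\cdot,t)\to f$ in $L^1_{\mathrm{loc}}(\Real^n)$.
\end{enumerate}
\end{lem}

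\begin{proof}
The last expression in \eqref{eta} is at most $Ct^{\nu-j}(t+|x-y|)^{-n-\nu}$. Moreover $1+|y|\leq\big(1+\frac{1+|x|}t\big)(t+|x-y|)$. By dominated convergence, the derivatives $\partial_t^ju$ exist, are continuous, and satisfy
\begin{equation}\label{growth}
|\partial_t^ju(x,t)|\leq C\norm f_{L^1_\nu}\,t^{\nu-j}\Big(1+\frac{1+|x|}t\Big)^{n+\nu}.
\end{equation}

\textit{(a)} If $f$ is bounded with compact support, then $\partial_t^2u=\L u$ in $L^2(\Real^n)$ by the spectral theorem, so $u$ is $\L$--harmonic. Such functions are dense in $L^1_\nu$, and by \eqref{growth} convergence in $L^1_\nu$ gives locally uniform convergence of the extensions. Hence $u$ is $\L$--harmonic in general. Since $V$ does not depend on $t$, so is $\partial_t^ju(x,t+r)$ for each $j$ and each $r\geq0$. Finally, the integral \eqref{frac} that defines $w$ converges absolutely and locally uniformly, by \eqref{growth} and $\nu<\beta$. Thus $w$ is $\L$--harmonic as well.

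\textit{(b)} For $t\geq1+|x|$, \eqref{growth} gives $(\partial_t^ju)^*(x,t)\leq C_ft^{\nu-j}$. Proposition \ref{Prop:interior} improves this by one power of $t$:
\begin{equation}\label{decay}
|\partial_t^ju(x,t)|\leq C_f\,\rho(x)\,t^{\nu-1-j},\qquad t\geq1+|x|,\quad j\geq0.
\end{equation}
Now let $t>0$ be arbitrary and insert \eqref{frac} in the right-hand side of \eqref{inversion}. By Fubini's theorem and the identity $\int_0^\tau(\tau-s)^{\ell-\beta-1}s^{\beta-1}\,ds=\frac{\Gamma(\ell-\beta)\Gamma(\beta)}{\Gamma(\ell)}\tau^{\ell-1}$, it becomes
$$\frac{(-1)^\ell}{(\ell-1)!}\int_0^\infty\partial_t^\ell u(x,t+\tau)\,\tau^{\ell-1}\,d\tau.$$
The interchange is allowed because, by \eqref{decay}, this integrand is $O(\tau^{\nu-2})$ at infinity. Repeated integration by parts turns the expression into $u(x,t)$, the boundary terms at infinity being $O(\tau^{\nu-1})$.

\textit{(c)} Let $B$ be a ball. By \eqref{eta}, $\int_B\P_t(x,y)\,dx\leq C_B(1+|y|)^{-n-1}$ for $t\leq1$. So the operators $\P_t:L^1_\nu\to L^1(B)$, $t\leq1$, are uniformly bounded. It is then enough to consider bounded $f$ with compact support, and for these $\P_tf\to f$ in $L^2(\Real^n)$.
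\end{proof}

\section{Proof of Theorem \ref{Thm:Characterization}}\label{Section:Proof}

Choose $\nu$ with $\alpha<\nu<\min\{1,\beta\}$. By hypothesis $f\in L^1_\nu$, so Lemma \ref{Lem:Poisson} applies to $w(x,t)=\partial_t^\beta\P_tf(x)$. As $w$ is continuous, \textit{(ii)} means that $|w(x,t)|\leq c_1t^{\alpha-\beta}$ at every point.

\subsection{The implication \textit{(i)}$\Longrightarrow$\textit{(ii)}}

Let $\sqrt\tau\leq\rho(x)$. The doubling property and \eqref{psi rho} give
$$h_\tau*V(x)\leq\frac C{\tau^{n/2}}\sum_{j=0}^\infty e^{-c4^j}\int_{B(x,2^j\sqrt\tau)}V\leq C\,\frac{\psi(x,\sqrt\tau)}\tau\leq\frac C{\rho(x)\sqrt\tau}.$$
By \eqref{FK}, $1-\T_s1(x)\leq C\min\{1,\sqrt s/\rho(x)\}\leq C(\sqrt s/\rho(x))^\alpha$ for every $s>0$. Therefore
$$|\T_sf(x)-f(x)|\leq\int_{\Real^n}h_s(x-y)|f(y)-f(x)|\,dy+|f(x)|\big(1-\T_s1(x)\big)\leq C\norm f_{C^{0,\alpha}_\L}s^{\alpha/2}.$$
Let $\ell=[\beta]+1$. Since $\int_0^\infty\partial_t^\ell\eta_t(s)\,ds=0$, we obtain from \eqref{eta}
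\begin{align*}
|\partial_t^\ell\P_tf(x)|&=\left|\int_0^\infty\partial_t^\ell\eta_t(s)\big(\T_sf(x)-f(x)\big)\,ds\right|\\
&\leq C\norm f_{C^{0,\alpha}_\L}t^{-\ell}\int_0^\infty\eta_{t/2}(s)s^{\alpha/2}\,ds=C\norm f_{C^{0,\alpha}_\L}t^{\alpha-\ell},
\end{align*}
where the last integral is finite because $\alpha<1$. Then \eqref{frac} and $\beta>\alpha$ yield
$$|w(x,t)|\leq C\norm f_{C^{0,\alpha}_\L}\int_0^\infty(t+r)^{\alpha-\ell}r^{\ell-\beta-1}\,dr=C\norm f_{C^{0,\alpha}_\L}t^{\alpha-\beta}.$$

\subsection{The equivalence \textit{(ii)}$\Longleftrightarrow$\textit{(iii)}}

Since $\int_0^rt^{2\alpha-1}\,dt=r^{2\alpha}/(2\alpha)$, condition \textit{(ii)} gives \textit{(iii)} with $c_2\leq Cc_1$. For the converse, fix $(x,t)$ and let $B=B(x,2t)$. The cylinder $Q_{t/2}(x,t)$ lies in $\widehat B$ and has measure $ct|B|$, and its points $(y,s)$ satisfy $t/2<s<3t/2$. By \eqref{mean} and the Cauchy--Schwarz inequality,
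$$|t^\beta w(x,t)|^2\leq\frac C{|B|}\int_{\widehat B}|s^\beta w(y,s)|^2\,\frac{dy\,ds}s\leq Cc_2^2\,t^{2\alpha}.$$

\subsection{The implication \textit{(ii)}$\Longrightarrow$\textit{(i)}}

We let $t\to0$ in \eqref{inversion}. By \eqref{min} with $\kappa=\alpha-\beta<0$, the integrand is bounded, uniformly in $t$, by the integrable function $Cc_1s^{\alpha-1}\min\{1,\rho(x)/s\}$. Dominated convergence and Lemma \ref{Lem:Poisson}\textit{(c)} give
\begin{equation}\label{inversion0}
f(x)=\frac{e^{-i\pi\beta}}{\Gamma(\beta)}\int_0^\infty w(x,s)\,s^{\beta-1}\,ds
\end{equation}
for almost every $x$. By Lemma \ref{Lem:integration}, with $\gamma=\alpha$ and $b(s)=s^{\beta-1}$, the right-hand side belongs to $C^{0,\alpha}_\L$ and has norm at most $Cc_1$. In particular, \eqref{inversion0} holds at every point when $f$ is continuous. This proves \textit{(i)}, and the estimates of the three subsections show that $c_1$, $c_2$ and $\norm f_{C^{0,\alpha}_\L}$ are comparable.\qed

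\begin{thebibliography}{99}

\bibitem{AB} P. Auscher and B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, \textit{Ann. Inst. Fourier (Grenoble)} \textbf{57} (2007), 1975--2013.

\bibitem{BHS} B. Bongioanni, E. Harboure and O. Salinas, Weighted inequalities for negative powers of Schr\"odinger operators, \textit{J. Math. Anal. Appl.} \textbf{348} (2008), 12--27.

\bibitem{DT} M. De Le\'on-Contreras and J. L. Torrea, Lipschitz spaces adapted to Schr\"odinger operators and regularity properties, arXiv:1901.06898.

\bibitem{DYZ} X. T. Duong, L. Yan and C. Zhang, On characterization of Poisson integrals of Schr\"odinger operators with BMO traces, \textit{J. Funct. Anal.} \textbf{266} (2014), 2053--2085.

\bibitem{DGMTZ} J. Dziuba\'nski, G. Garrig\'os, T. Mart\'inez, J. L. Torrea and J. Zienkiewicz, $BMO$ spaces related to Schr\"odinger operators with potentials satisfying a reverse H\"older inequality, \textit{Math. Z.} \textbf{249} (2005), 329--356.

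\bibitem{DZ} J. Dziuba\'nski and J. Zienkiewicz, $H^p$ spaces for Schr\"odinger operators, in: \textit{Fourier Analysis and Related Topics}, Banach Center Publ. \textbf{56} (2002), 45--53.

\bibitem{FJN} E. B. Fabes, R. L. Johnson and U. Neri, Spaces of harmonic functions representable by Poisson integrals of functions in BMO and $\mathcal L_{p,\lambda}$, \textit{Indiana Univ. Math. J.} \textbf{25} (1976), 159--170.

\bibitem{Hejna} A. Hejna-\polishL y\.zwa, Lipschitz--Zygmund spaces for one-dimensional Schr\"odinger operators: critical scales and sharp potential conditions, arXiv:2612.00308.

\bibitem{HXH} Q. Hong, Y. Xu and G. Hu, Littlewood--Paley and Carleson measure characterizations of Lipschitz spaces adapted to Schr\"odinger operators, arXiv:2606.17434.

\bibitem{Kato} T. Kato, Schr\"odinger operators with singular potentials, \textit{Israel J. Math.} \textbf{13} (1972), 135--148.

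\bibitem{Kurata} K. Kurata, An estimate on the heat kernel of magnetic Schr\"odinger operators and uniformly elliptic operators with non-negative potentials, \textit{J. London Math. Soc. (2)} \textbf{62} (2000), 885--903.

\bibitem{MSTZ} T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang, Regularity properties of Schr\"odinger operators, \textit{J. Math. Anal. Appl.} \textbf{388} (2012), 817--837; arXiv:1107.0184.

\bibitem{T1} T. Ma, P. R. Stinga, J. L. Torrea and C. Zhang, Regularity estimates in H\"older spaces for Schr\"odinger operators via a $T1$ theorem, arXiv:1109.6156.

\bibitem{SW} C. Segovia and R. L. Wheeden, On certain fractional area integrals, \textit{J. Math. Mech.} \textbf{19} (1969), 247--262.

\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, \textit{Ann. Inst. Fourier (Grenoble)} \textbf{45} (1995), 513--546.

\bibitem{Simon} B. Simon, Schr\"odinger semigroups, \textit{Bull. Amer. Math. Soc. (N.S.)} \textbf{7} (1982), 447--526.

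\bibitem{SteinSingular} E. M. Stein, \textit{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, Princeton, 1970.

\bibitem{SteinHarmonic} E. M. Stein, \textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton Univ. Press, Princeton, 1993.

\end{thebibliography}

\end{document}
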